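\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Disformal Effects on Self-Gravitating Bodies to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the long distance interaction of two self-gravitating bodies coupled conformally and disformally to a massless scalar, at leading order in the conformal coupling $\beta$ and to all orders in the disformal coupling $1/M^4$. The internal pressure gives each body a scalar polarisability, which we obtain as a convergent series with a sharp upper bound, and in closed form for a homogeneous body. It produces an attractive $1/r^4$ potential that is missing from point particle calculations and survives on circular orbits. Its contribution to the periastron advance exceeds the known disformal one by a factor of about ten for Jupiter and Saturn and about $4\times10^4$ for the double pulsar. We also prove a sharp lower bound on the scalar frequencies of a stable body, show that bound systems of stable bodies cannot reach the regime of ladder screening, and bound the disformal precession independently of $M$. Finally, we find a disformal Shapiro delay falling as the cube of the impact parameter.
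\end{abstract}

\section{Introduction}

Many models of dark energy and modified gravity contain a very light scalar field. Matter can couple to it conformally and, through its gradient, disformally \cite{Bek}. The conformal two body problem is well understood \cite{DEF}, and the Cassini measurement requires $\beta^2\lesssim10^{-5}$ \cite{Cassini}. Brax and Davis \cite{BD} gave an effective one body metric and a perihelion advance at first order in the disformal coupling $1/M^4$. Their Lagrangian was completed in \cite{BDK}, where the disformal term was found to be proportional to $\dot r^2/r^4$. It has since been extended to spinning particles \cite{BDMW} and to relativistic velocities \cite{DM23}, and the disformal effects have been compared with pulsar timing \cite{BBD}; see \cite{Review} for a review. To our knowledge the only treatment of the two body problem to all orders in $1/M^4$ is that of Davis and Melville \cite{DM19,DM21}. They summed the ladder diagrams between two point particles, up to non-perturbative ambiguities, and found that the scalar force is screened when the ladder expansion fails.

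These calculations discard the self-interactions of each body, together with the stress that supports it against its own weight. In this paper we keep both. Two of our ingredients are known. A large pressure destabilises a disformally coupled scalar \cite{ZKM,MS,Bou}. Moreover, a scalar dipole polarisability, whatever its origin, leads to a $1/r^4$ potential \cite{Bernard,CHS,LW}. What we add is the polarisability generated by the disformal coupling, and control of the remaining terms of the two body action throughout the range of $M$ for which the bodies are stable.

We find the Lagrangian (\ref{main}) and the periastron advance (\ref{peri}), valid to all orders in $1/M^4$ for any mass ratio and eccentricity. The point particle result turns out to be incomplete already at first order: the missing term is controlled by the binding energy per unit mass of the bodies instead of the squared orbital velocity, and it often dominates. Beyond first order, the rungs of the ladder that start and end on the same body are always larger than those summed in \cite{DM19}, and the screened regime is never reached by a bound pair of stable bodies.

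Section \ref{sec:one} treats the response of one body to an external scalar field. Section \ref{sec:two} derives the two body action and the effective metric. Section \ref{sec:tests} turns to the classical tests, and section \ref{sec:con} to the consequences and the limits of the analysis.

\section{Disformal response}
\label{sec:one}

\subsection{Expansion in the conformal coupling}

The model is that of \cite{BD},
\be
S=\int d^4x\sqrt{-g_E}\left(\frac{R_E}{16\pi G}-\frac12(\partial\phi)^2\right)+S_m(\psi_i,g_{\mu\nu}),\qquad
g_{\mu\nu}=e^{2\beta\phi/m_{\rm Pl}}g^E_{\mu\nu}+\frac{2}{M^4}\partial_\mu\phi\,\partial_\nu\phi ,
\ee
with $m_{\rm Pl}^2=1/8\pi G$, constant $\beta$ and $M$, and $\phi\to0$ at infinity. On the branch connected to General Relativity (GR) we have $\phi=O(\beta)$, and the part of the action that depends on $\phi$ is
\be
S_\phi=\int d^4x\sqrt{-g_E}\left[-\frac12\Big(g_E^{\mu\nu}-\frac{2T^{\mu\nu}}{M^4}\Big)\partial_\mu\phi\,\partial_\nu\phi+\frac{\beta\phi}{m_{\rm Pl}}T\right]+O(\beta^4).
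\label{Sphi}
\ee
No expansion in $1/M^4$ has been made. The GR action is stationary with respect to the metric and the internal variables of the bodies. Hence the $O(\beta^2)$ correction to the orbital action is the extremum of (\ref{Sphi}) over $\phi$, with $g^E_{\mu\nu}$ and $T^{\mu\nu}$ taken from GR.

We take a perfect fluid of density $\rho$, pressure $P$ and velocity $\vec v$, and write $\phi=-2\beta m_{\rm Pl}U$. In the non-relativistic limit, with $M^4$ counted as a pressure,
\be
S_\phi=\frac{\beta^2}{4\pi G}\int dt\,d^3x\left[8\pi G\rho\,U-Z|\nabla U|^2+\frac{2\rho}{M^4}(D_tU)^2\right],
\label{SNR}
\ee
where
\be
D_t=\partial_t+\vec v\cdot\nabla,\qquad Z=1-\sigma,\qquad \sigma=\frac{2P}{M^4}.
\ee
For $M\to\infty$ the field $U$ is the Newtonian potential, taken positive. The terms dropped in (\ref{SNR}) are post-Newtonian corrections. Those that do not involve $M$ belong to the known conformal Lagrangian \cite{DEF}, which we restore at the end.

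\subsection{Extended source}

Consider a non-rotating body of mass $m$ and radius $R$. Let $s$ be the distance from its centre and $m(s)$ the enclosed mass, so that $P'=-G\rho\,m(s)/s^2$. We assume that $\rho$ does not increase outwards, and then neither does $m(s)/s^3$. Using $s_1\le s\,(m(s_1)/m(s))^{1/3}$ for $s_1\le s$ gives the classical inequality \cite{Chandra}
\be
P_c-P(s)=\int_0^s\frac{Gm(s_1)\,dm(s_1)}{4\pi s_1^4}\ \ge\ \frac{3Gm(s)^2}{8\pi s^4},
\label{chandra}
\ee
where $P_c$ is the central pressure.

Short scalar waves in the fluid obey $(1+2\rho/M^4)\,\omega^2=Z\,\vec k^{\,2}$. Where $Z<0$ they grow at a rate proportional to $|\vec k|$, which is the instability of \cite{ZKM,MS,Bou}. We call the body stable when
\be
\epsilon\equiv\frac{2P_c}{M^4}<1 ,
\label{stable}
\ee
and we work at an arbitrary fixed $\epsilon<1$. From (\ref{chandra}),
\be
\frac1{M^4}\le\frac{4\pi\epsilon R^4}{3Gm^2}.
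\label{Mbound}
\ee

The static field of the isolated body solves $\nabla\cdot(Z\nabla U)=-4\pi G\rho$, so that
\be
U'=-\frac{Gm(s)}{s^2Z}.
\label{self}
\ee
Outside the body $U=Gm/s$ for every $M$. Equations (\ref{chandra}) and (\ref{self}) also give
\be
\frac{2|\nabla\phi|^2}{M^4}=\frac{\beta^2Gm(s)^2}{\pi M^4s^4Z^2}\le\frac{4\beta^2}{3}\,\frac{Z-(1-\epsilon)}{Z^2}\le\frac{\beta^2}{3(1-\epsilon)} .
\ee
The disformal part of the metric is therefore small everywhere, and the truncation (\ref{Sphi}) is consistent, provided that $1-\epsilon\gg\beta^2$.

\subsection{Static response}

Place the body in an external field $V$, harmonic throughout the body, and let $\chi$ be the induced field, which decays at infinity. The quantity that will enter the two body action is
\be
I[V]=\max_\chi\int d^3x\left(\sigma|\nabla(V+\chi)|^2-|\nabla\chi|^2\right).
\label{var}
\ee
The functional is strictly concave in $\chi$ since $\sigma\le\epsilon<1$. At the maximum, $V_{\rm st}=V+\chi$ satisfies $\nabla^2\chi=\nabla\cdot(\sigma\nabla V_{\rm st})$, and $I=\int\sigma\nabla V\cdot\nabla V_{\rm st}$.

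This is the problem of a dielectric of permittivity $Z$, and we use a standard expansion from the theory of composites \cite{Milton}. Let $\Gamma$ be the orthogonal projector onto gradients in the space of square integrable vector fields. The field equation reads $\nabla\chi=\Gamma\sigma\nabla V_{\rm st}$, and iterating it gives
\be
I[V]=\sum_{n\ge0}\int d^3x\ \sqrt\sigma\,\nabla V\cdot\big(\sqrt\sigma\,\Gamma\sqrt\sigma\big)^n\sqrt\sigma\,\nabla V .
\label{series}
\ee
The $n$th term is the ladder diagram of order $M^{-4(n+1)}$ with all its vertices on the body. As $0\le\sqrt\sigma\,\Gamma\sqrt\sigma\le\epsilon$, each term is non-negative and at most $\epsilon$ times the preceding one. The series thus converges for every stable body.

For $V=s^lP_l(\cos\vartheta)$, with $P_l$ a Legendre polynomial, we have $V_{\rm st}=f_l(s)P_l$. Here $f_l$ is the regular solution of
\be
(s^2Zf_l')'=l(l+1)Zf_l,\qquad f_l=s^l+\frac{\lambda_l}{s^{l+1}}\quad(s\ge R).
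\label{ode}
\ee
Since $I=-\int V\nabla^2\chi$ is the multipole moment of the induced source, $I=4\pi\lambda_l$. The first term of (\ref{series}) is $4\pi l\int\sigma s^{2l}ds$, and so
\be
l\int_0^R\sigma s^{2l}ds\ \le\ \lambda_l\ \le\ \frac{l}{1-\epsilon}\int_0^R\sigma s^{2l}ds .
\label{lbounds}
\ee
There is no static monopole response. The leading one is the dipole polarisability $\lambda\equiv\lambda_1$. The virial theorem gives $3\int P\,d^3x=mw$, where $-mw$ is the gravitational self-energy of the body, and therefore
\be
\lambda=\frac{mw}{6\pi M^4}+O(M^{-8}).
\label{lfirst}
\ee

For a homogeneous body $\sigma=\epsilon(1-s^2/R^2)$ and the series can be summed. Put $z=-\epsilon s^2/[(1-\epsilon)R^2]$ and $f_1\propto s\sum c_nz^n$. Equation (\ref{ode}) gives $(n+1)(n+\frac52)c_{n+1}=(n^2+\frac52n+\frac12)c_n$, that is
\be
f_1\propto s\,F(z),\qquad F(z)={}_2F_1\Big(\frac{5-\sqrt{17}}4,\frac{5+\sqrt{17}}4;\frac52;z\Big).
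\ee
Matching $y=Rf_1'/f_1$ at the surface, we obtain
\be
\lambda_{\rm hom}=R^3\,\frac{1-y}{2+y}=R^3\Big(\frac{2\epsilon}{15}+\frac{8\epsilon^2}{315}+\dots\Big),\qquad
y=1+\frac{2zF'(z)}{F(z)}\bigg|_{z=-\epsilon/(1-\epsilon)} .
\label{hom}
\ee
When $\epsilon\to1$, $F\propto(-z)^{-(5-\sqrt{17})/4}$ and $y\to(\sqrt{17}-3)/2$. The polarisability remains finite, with $\lambda_{\rm hom}/R^3\to\kappa\equiv(3\sqrt{17}-11)/8$.

The homogeneous body has the largest polarisability for given $\epsilon$ and $R$. Indeed $dP/d(s^2)=-G\rho\,m(s)/2s^3$ is non-decreasing, so $P$ is a convex function of $s^2$ and $\sigma\le\epsilon(1-s^2/R^2)$. By (\ref{var}), $\lambda$ increases with $\sigma$, whence $\lambda\le\lambda_{\rm hom}$. By (\ref{series}), $\lambda_{\rm hom}/\epsilon$ increases with $\epsilon$. Every stable body therefore satisfies
\be
\frac{mw}{6\pi M^4}\ \le\ \lambda\ \le\ \kappa\,\epsilon R^3,\qquad \kappa=\frac{3\sqrt{17}-11}{8}\simeq0.171 ,
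\label{sharp}
\ee
and neither constant can be improved.

\subsection{Time-dependent response}
\label{sec:time}

Let now $V$ depend on time and let the body be in arbitrary translational motion. In comoving coordinates $D_t$ is an ordinary time derivative, denoted by a dot. We write $(f,g)=\int dt\,d^3x\,fg$ and $\langle f,g\rangle=\int d^3x\,\rho fg$. The disformal vertex $Q$ and the full response $\mathcal T$ of the body are the symmetric operators defined by
\be
(V,QV)=\int dt\,d^3x\Big(\sigma|\nabla V|^2+\frac{2\rho}{M^4}\dot V^2\Big),\qquad \mathcal T=(1-QG_0)^{-1}Q ,
\ee
where $G_0=(-\nabla^2)^{-1}$. Equivalently, $(V,\mathcal TV)$ is the extremum over $\chi$ of $(V+\chi,Q(V+\chi))-(\chi,G_0^{-1}\chi)$.

Write $V+\chi=V_{\rm st}+\psi$, where $V_{\rm st}$ is the static response to the instantaneous $V$. Since $V_{\rm st}$ extremises (\ref{var}), the functional becomes
\be
\int dt\left(I[V]-\int d^3x\,Z|\nabla\psi|^2+\frac2{M^4}\langle\dot V_{\rm st}+\dot\psi,\dot V_{\rm st}+\dot\psi\rangle\right).
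\ee
Let $\mathcal Kg$ be the decaying solution of $-\nabla\cdot(Z\nabla\,\mathcal Kg)=2\rho g/M^4$. The operator $\mathcal K$ is symmetric and positive for $\langle\cdot,\cdot\rangle$. The field equation is $\psi=-\mathcal K(\ddot V_{\rm st}+\ddot\psi)$, and substituting its solution gives
\be
(V,\mathcal TV)=\int dt\left(I[V]+\frac2{M^4}\big\langle\dot V_{\rm st},(1+\mathcal K\partial_t^2)^{-1}\dot V_{\rm st}\big\rangle\right).
\label{T}
\ee

The size of $\mathcal K$ follows from an inequality of Hardy type. Set $h=P_c-P\ge0$, and let $\hat s$ be the radial unit vector. For any decaying $\psi$, an integration by parts gives
\be
0\le\int d^3x\,h\Big|\nabla\psi+\frac{\psi}{s}\hat s\Big|^2=\int d^3x\Big(h|\nabla\psi|^2-\frac{h'}{s}\psi^2\Big).
\ee
Hydrostatic equilibrium implies $h'/s=G\rho\,m(s)/s^3\ge G\rho\,m/R^3$, and stability implies $Z\ge h/P_c$. Therefore
\be
\int d^3x\,Z|\nabla\psi|^2\ \ge\ \omega_*^2\,\frac2{M^4}\langle\psi,\psi\rangle,\qquad \omega_*^2=\frac{Gm}{\epsilon R^3}.
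\label{gap}
\ee
Equality holds for a homogeneous body at $\epsilon=1$ with $\psi=1/s$. For $\psi=\mathcal Kg$ the left hand side is $2\langle\psi,g\rangle/M^4$, so the Cauchy--Schwarz inequality yields $\|\mathcal K\|\le1/\omega_*^2$.

The scalar modes of a stable body thus have real frequencies above its dynamical frequency $(Gm/R^3)^{1/2}$, whatever the value of $M$. At a frequency $\omega<\omega_*$ the expansion of (\ref{T}) in $\mathcal K$ converges, and it multiplies the term $\langle\dot V_{\rm st},\dot V_{\rm st}\rangle$ by a factor between $1$ and $(1-\omega^2/\omega_*^2)^{-1}$.

\section{Two body system}
\label{sec:two}

\subsection{The scalar field of moving bodies}

Take two stable bodies $a=A,B$ on a bound orbit, with separation $r$, total mass $\mathcal M$ and reduced mass $\mu$. Our small parameters are $R_a/r$ and
\be
\eta_a=\frac{\mathcal M}{m_a}\frac{R_a^3}{r^3},
\ee
which is small when body $a$ is well inside its Roche lobe. Neither involves $M$. We first keep the bodies spherical, and include their tidal deformation below.

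Write $U=U_A+U_B+\chi$, where $U_a$ is the isolated field (\ref{self}) carried along with body $a$, and set $V_a=U-U_a$. With $Z=1-\sigma_A-\sigma_B$ we have the algebraic identity
\be
Z|\nabla U|^2=\sum_a\Big(Z_a|\nabla U_a|^2+2Z_a\nabla U_a\cdot\nabla V_a-\sigma_a|\nabla V_a|^2\Big)-2\nabla U_A\cdot\nabla U_B+|\nabla\chi|^2 .
\ee
The equation for $U_a$ gives $\int Z_a\nabla U_a\cdot\nabla V_a=4\pi G\int\rho_aV_a$, which cancels the corresponding source term in (\ref{SNR}). Newton's shell theorem gives $\int\nabla U_A\cdot\nabla U_B=4\pi G^2m_Am_B/r$. Finally $D_tU_a=0$ inside body $a$. Apart from constant self-energies, which are absorbed in the masses, we are left with $S_\phi=\int dt\,2\beta^2Gm_Am_B/r+S_{\rm dis}$, where
\be
S_{\rm dis}=\frac{\beta^2}{4\pi G}\Big[(V_A,Q_AV_A)+(V_B,Q_BV_B)-(\chi,G_0^{-1}\chi)\Big].
\label{Sdis}
\ee
Varying $\chi$ gives $\chi=G_0(J_A+J_B)$ with $J_a=Q_aV_a$, or equivalently
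\be
J_A=\mathcal T_A(U_B+G_0J_B),\qquad J_B=\mathcal T_B(U_A+G_0J_A).
\ee
On this solution the bracket in (\ref{Sdis}) equals $(U_B,J_A)+(U_A,J_B)$. We obtain a multiple scattering series, of the kind used for Casimir forces \cite{KK},
\be
S_{\rm dis}=\frac{\beta^2}{4\pi G}\Big[(U_B,\mathcal T_AU_B)+(U_A,\mathcal T_BU_A)+2(\mathcal T_AU_B,G_0\mathcal T_BU_A)+\dots\Big].
\label{multi}
\ee
Each term contains all orders in $1/M^4$, and no self-energy divergence has appeared.

\subsection{The two body action}

Inside body $A$ we have $U_B=Gm_B\sum_ls^lP_l(\cos\vartheta)/r^{l+1}$. Different values of $l$ do not mix in (\ref{T}). The leading static term is the dipole, and the leading kinetic term is the monopole, for which $V_{\rm st}=Gm_B/r$ exactly. Hence
\be
(U_B,\mathcal T_AU_B)=G^2m_B^2\int dt\left(\frac{4\pi\lambda_A}{r^4}+\frac{2m_A}{M^4}\frac{\dot r^2}{r^4}+\dots\right).
\label{single}
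\ee
We now compare everything else with these two terms, counting $\dot r$ as being of the order of the orbital velocity $v$. On a bound orbit the fields vary at a rate $\omega\sim v/r$, with $v^2\le2G\mathcal M/r$.

\begin{enumerate}
\item \emph{Higher static multipoles.} By (\ref{lbounds}), $\lambda_l\le lR^{2l-2}\lambda/(1-\epsilon)$. The sum over $l\ge2$ is therefore of relative order $R_A^2/r^2$.

\item \emph{Higher kinetic multipoles.} By the maximum principle, $f_l$ is bounded inside the body by its surface value, which is of order $R^l$. These terms are smaller than the kinetic monopole by $(R_A/r)^{2l}$.

\item \emph{Higher time derivatives.} By (\ref{gap}), each power of $\mathcal K\partial_t^2$ costs a factor $\omega^2/\omega_*^2=O(\epsilon_A\eta_A)$. As for ordinary adiabatic tides, we assume that the internal modes are not freely excited, and we discard the exponentially small orbital harmonics above $\omega_*$.

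\item \emph{Multiple scattering.} The monopole and dipole responses of body $a$, measured at the distance $r$, have the strength
\be
x_a=\frac{m_av^2}{2\pi M^4r^3}+\frac{\lambda_a}{r^3}\le\epsilon_a\Big(\frac43\eta_a\frac{R_a}{r}+\kappa\frac{R_a^3}{r^3}\Big),
\label{x}
\ee
where we used (\ref{Mbound}) and (\ref{sharp}). The first two terms of (\ref{multi}) give a Lagrangian of order $\beta^2G(m_B^2x_A+m_A^2x_B)/r$, and the third one of order $\beta^2Gm_Am_Bx_Ax_B/r$. Their ratio is at most of order $\sqrt{x_Ax_B}$ for any masses. Each further scattering costs another $x_a$.

\item \emph{Tidal deformation.} Body $A$ acquires a deformation with $l\ge2$, of relative amplitude $(m_B/m_A)(R_A/r)^3\le\eta_A$. This changes its polarisability at relative order $\eta_A$. By spherical symmetry, the terms containing the body's own field change only at second order in this amplitude, or at first order multiplied by the quadrupole of $U_B$. The $M$-dependent parts of both are of order $\beta^2\epsilon_AGm_B^2R_A^5/r^6$, like the static quadrupole in item 1. The tidal flow adds to $D_tU$ a quadrupolar term of the size already met in item 2.
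\end{enumerate}

We conclude that, to all orders in $1/M^4$,
\be
\boxed{\ \mathcal L_{\rm dis}=\frac{\beta^2G}{r^4}\left[\lambda_Am_B^2+\lambda_Bm_A^2+\frac{m_Am_B\mathcal M}{2\pi M^4}\,\dot r^2\right]\ }
\label{main}
\ee
with relative corrections $O(R_a^2/r^2,\eta_a)$, where $\lambda_a$ is determined by (\ref{ode}). The $\dot r^2$ term is the first order result of \cite{BDK}, whose coefficient we now see to be exact in $1/M^4$. The static terms are absent from the point particle theory.

As a check, take body $A$ to be a self-gravitating cluster of point particles. Each has the first order Lagrangian $\beta^2m_i(dU_B/dt)^2/(2\pi GM^4)$ in the field of $B$. Averaging over isotropic internal velocities $\vec u_i$ replaces $m_A\dot r^2$ by $m_A\dot r^2+\frac13\sum m_iu_i^2$. The virial theorem gives $\sum m_iu_i^2=m_Aw_A$, and we recover (\ref{main}) with the polarisability (\ref{lfirst}).

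\subsection{The role of self-interactions}

The point particle ladder of \cite{DM19} corresponds to replacing $\mathcal T_a$ in (\ref{multi}) by the kinetic monopole of $Q_a$. We can see what this omits from the monopole terms with four time derivatives. The definition of $\mathcal K$ gives $(\mathcal K1)'=-m(s)/(2\pi M^4s^2Z)$, so that
\be
\langle1,\mathcal K1\rangle=\frac{m^2}{2\pi M^4\ell},\qquad \frac1\ell\equiv\int_0^\infty\frac{m(s)^2\,ds}{m^2s^2Z}>\frac1R .
\ee
With $u=1/r$, the induced monopoles are $\int J_A=\int J_B=-2Gm_Am_B\ddot u/M^4$ at leading order. The first three terms of (\ref{multi}) then contain
\be
\mathcal L_{\rm dis}\supset\frac{\beta^2Gm_A^2m_B^2}{4\pi^2M^8}\,\ddot u^2\left(\frac1{\ell_A}+\frac1{\ell_B}+\frac2r\right).
\ee
The point particle ladder retains only $2/r$, which is the smallest of the three terms for any pair of well separated bodies.

Screening was found in \cite{DM19} for large values of the parameter $L=v^2\sqrt{m_Am_B}/(M^4r^3)$. Applying (\ref{Mbound}) to both bodies, and using $R_A+R_B<r$, we find on a bound orbit
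\be
L\le\frac{8\pi}{3}\left(\epsilon_A\epsilon_B\,\eta_A\eta_B\,\frac{R_AR_B}{r^2}\right)^{1/2}<\frac{4\pi}3\sqrt{\eta_A\eta_B}.
\label{noscreen}
\ee
Thus $L\gg1$ requires one of the bodies to be either unstable or so deep inside the Roche limit that it cannot be held together by its own gravity. Reversing the sign of $M^4$ does not help. The dispersion relation then requires $|M^4|>2\rho$ throughout each body, and $\rho(0)\ge3m/4\pi R^3$ gives $|L|<\frac{2\pi}3v^2(R_AR_B)^{3/2}/r^3$.

\subsection{Compact bodies}

The assumption of weak self-gravity can be lifted for the leading terms at large $r$, by matching to a worldline action as in \cite{CHS}. For a GR star with metric $-N^2dt^2+H^2ds^2+s^2d\Omega^2$ and energy density $\rho$, the modes of (\ref{Sphi}) obey
\be
\Big(s^2\frac NHZf'\Big)'-l(l+1)NHZf=-\omega^2s^2\frac HN\Big(1+\frac{2\rho}{M^4}\Big)f .
\label{rel}
\ee
The stability condition is still (\ref{stable}). The bound (\ref{Mbound}) also holds, because the relativistic pressure gradient exceeds the Newtonian one. Define
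\be
q=4\pi\int_0^RNH(\rho-3P)s^2ds,\qquad \tilde m=4\pi\int_0^R\frac HN\rho\,s^2ds .
\ee
By Gauss's law the field of the isolated star tends to $Gq/s$ for every $M$. For $l=0$ the static solution of (\ref{rel}) is $f=1$. One integration shows that, at order $\omega^2$, its $M$-dependent decaying part tends to $\omega^2\tilde m/(2\pi M^4s)$. For $l=1$ and $\omega=0$, the regular solution takes the exterior form
\be
f=s-Gm+\frac{3\hat\lambda(M)}{(Gm)^2}\left[\frac{s-Gm}{2Gm}\ln\frac{s}{s-2Gm}-1\right],
\ee
whose last term tends to $\hat\lambda/s^2$. The exterior metric does not depend on $M$, so the disformal polarisability is $\lambda=\hat\lambda(M)-\hat\lambda(\infty)$. These two responses are reproduced by
\be
S_{\rm dis}=\frac{\beta^2}{G}\sum_a\int d\tau_a\left[\lambda_a(g_E^{\mu\nu}+u_a^\mu u_a^\nu)\partial_\mu U\partial_\nu U+\frac{\tilde m_a}{2\pi M^4}(u_a^\mu\partial_\mu U)^2\right].
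\ee
Inserting the field of the companion gives the static term $\beta^2G(\lambda_Aq_B^2+\lambda_Bq_A^2)/r^4$. For neutron stars the $\dot r^2$ term is only comparable to the post-Newtonian corrections to this one.

\subsection{Centre of mass dynamics}

We return to weakly self-gravitating bodies. The Lagrangian (\ref{main}) depends only on the relative motion, and reads $\mathcal L_{\rm dis}=\mu(\zeta+\xi\dot r^2)/r^4$ with
\be
\zeta=\frac{\beta^2G}{\mu}(\lambda_Am_B^2+\lambda_Bm_A^2),\qquad \xi=\frac{\beta^2G\mathcal M^2}{2\pi M^4}.
\ee
These terms follow from expanding $-\mu(-g^{\rm eff}_{\mu\nu}v^\mu v^\nu)^{1/2}$, with $v^\mu=(1,\vec v)$, in the effective metric
\be
g^{\rm eff}_{00}=-1+\frac{2G(1+2\beta^2)\mathcal M}{r}+\frac{2\zeta}{r^4},\qquad
g^{\rm eff}_{ij}=\Big(1+\frac{2G(1-2\beta^2)\mathcal M}{r}\Big)\delta_{ij}+\frac{2\xi}{r^4}n_in_j .
\label{metric}
\ee
Here $\vec n$ is the radial unit vector, and the $1/r$ terms are those of \cite{BD}.

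The point particle term vanishes on circular orbits \cite{BDK}, but the $\zeta$ term does not. With $k=G(1+2\beta^2)\mathcal M$, and leaving aside the post-Newtonian terms, the orbital frequency obeys $\Omega^2=k/r^3+4\zeta/r^6$. The energy per unit reduced mass, $E=\frac12\Omega^2r^2-k/r-\zeta/r^4$, becomes
\be
E=-\frac{k}{2r_\Omega}\left(1-\frac{10\,\zeta}{3k\,r_\Omega^3}\right),\qquad r_\Omega=(k/\Omega^2)^{1/3}.
\ee
The correction has the frequency dependence of a third post-Newtonian term. For non-spinning point particles the first effect on such orbits was found at the seventh order \cite{BDK}.

\section{The classical tests}
\label{sec:tests}

\subsection{Violation of the strong equivalence principle}

For a light body $B$ without self-gravity, $\zeta\to0$ and (\ref{metric}) is the Jordan metric of body $A$. Test bodies and photons therefore move in the same geometry. A self-gravitating light body feels the additional acceleration
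\be
\delta\vec a_B=-\frac{4\beta^2Gm_A^2}{r^5}\frac{\lambda_B}{m_B}\,\vec n=-\frac{2\beta^2Gm_A^2\,w_B}{3\pi M^4r^5}\,\vec n+O(M^{-8}),
\ee
where $\vec n$ points away from $A$. Like the Nordtvedt effect \cite{Nord}, it is proportional to the binding energy per unit mass. It arises because the scalar couples disformally to the pressure, and not to the gravitational stress that balances it.

\subsection{Shapiro time delay}

Since the exterior field (\ref{self}) does not depend on $M$, the Jordan metric used for photons in \cite{BD} is exact in $1/M^4$ at order $\beta^2$. Along a straight ray of impact parameter $b$, with $r^2=x^2+b^2$,
\be
\frac{dt}{dx}=1+\frac{2Gm_A}{r}+\frac{\beta^2Gm_A^2}{2\pi M^4}\frac{x^2}{r^6}.
\ee
We have $\int_{-\infty}^{\infty}x^2dx/r^6=\pi/8b^3$. The one way delay between points at distances $r_C,r_D\gg b$ on opposite sides of the body is therefore
\be
\delta t=2Gm_A\ln\frac{4r_Cr_D}{b^2}+\frac{\beta^2Gm_A^2}{16M^4b^3}.
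\label{shapiro}
\ee
The second term was judged negligible in \cite{BD}, where the derivative with respect to $b$ was taken only through the end points of the integral. Its sign agrees with the known increase of light bending by a positive disformal coupling \cite{BEF}.

Doppler tracking measures $d\delta t/db$. Writing this as $-2(1+\gamma_{\rm eff})G(1+2\beta^2)m_A/b$, we obtain
\be
\gamma_{\rm eff}-1=-4\beta^2\left(1-\frac{3m_A}{128M^4b^3}\right)\simeq-4\beta^2\left[1-\Big(\frac{20\ {\rm keV}}{M}\Big)^4\Big(\frac{1.6R_\odot}{b}\Big)^3\right],
\label{gamma}
\ee
where the last form applies to the Sun and $1.6R_\odot$ is the smallest impact parameter of the Cassini experiment.

\subsection{The perihelion advance}

Let $j$ be the angular momentum per unit reduced mass. At fixed $E$ and $j$, the radial action changes by $\delta S_r=\oint dt\,\mathcal L_{\rm dis}/\mu$, evaluated on the Kepler orbit. The advance per revolution changes by $\Delta\theta_{\rm dis}=-\partial\,\delta S_r/\partial j$. On the Kepler orbit
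\be
r=\frac{p}{1+e\cos\theta},\quad \dot r=\frac{j}{p}e\sin\theta,\quad dt=\frac{r^2d\theta}{j},\quad p=\frac{j^2}{k},\quad e^2=1+\frac{2Ej^2}{k^2},
\ee
and the angular integrals give
\be
\delta S_r=\frac{2\pi\zeta k^2}{j^5}\Big(1+\frac{e^2}2\Big)+\frac{\pi\xi k^4}{j^7}\Big(e^2+\frac{e^4}4\Big).
\ee
We differentiate using $j\,\partial e^2/\partial j=2(e^2-1)$. Apart from the ordinary tidal precession, the total advance is $\Delta\theta=2\pi(3-2\beta^2)G\mathcal M/p+\Delta\theta_{\rm dis}$, where the first term is the conformal result \cite{DEF} and
\be
\boxed{\ \Delta\theta_{\rm dis}=\frac{12\pi\beta^2}{p^3}\Big(\frac{m_B}{m_A}\lambda_A+\frac{m_A}{m_B}\lambda_B\Big)\Big(1+\frac{e^2}4\Big)+\frac{\beta^2G\mathcal M^2}{M^4p^4}\Big(1+3e^2+\frac38e^4\Big).\ }
\label{peri}
\ee

The second term is the point particle precession implied by the Lagrangian of \cite{BDK}; see also \cite{DM19}. Its eccentricity factor differs from the coefficient $5$ given in \cite{BD} and again in \cite{BBD,DM23}. The Lagrangian of \cite{BD} omits an acceleration term, restored in \cite{BDK}, which contributes at this order. As an independent check, the point particle equation of motion of \cite{BDMW} has the radial perturbation $a_r=-2\xi(r\ddot r-2\dot r^2)/r^5$. Inserted in Gauss's formula $\Delta\theta=-(ek)^{-1}\oint r^2a_r\cos\theta\,d\theta$, it gives $2\pi\xi(1+3e^2+\frac38e^4)/p^4$, in agreement with (\ref{peri}).

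By (\ref{sharp}), the ratio of the first term of (\ref{peri}) to the second is at least
\be
\frac{2p}{G\mathcal M}\ \frac{m_Bw_A+m_Aw_B}{\mathcal M}\ \frac{1+e^2/4}{1+3e^2+3e^4/8},
\ee
with equality at first order in $1/M^4$. This number depends on neither $\beta$ nor $M$. With the homogeneous value $w=3Gm/5R$ it is about $4\times10^{-3}$ for Mercury, $14$ for Jupiter and $9$ for Saturn. For the double pulsar we take $G\mathcal M=3.8$ km, $p=8.7\times10^5$ km and $w\simeq0.1$. The ratio is then about $4\times10^4$, up to relativistic corrections to the stellar structure.

Finally, inserting (\ref{Mbound}) and (\ref{sharp}) in (\ref{peri}) gives a bound in which $M$ no longer appears,
\be
0<\frac{\Delta\theta_{\rm dis}}{\beta^2}<\frac{12\pi\kappa}{p^3}\Big(\frac{m_B}{m_A}R_A^3+\frac{m_A}{m_B}R_B^3\Big)\Big(1+\frac{e^2}4\Big)+\frac{4\pi}3\min_a\Big(\frac{\mathcal M^2R_a^4}{m_a^2p^4}\Big)\Big(1+3e^2+\frac38e^4\Big).
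\label{ceiling}
\ee
It is the best such bound on (\ref{peri}), since it is approached by two identical homogeneous bodies as $\epsilon\to1$.

\section{Discussion and Conclusions}
\label{sec:con}

We have obtained the leading disformal interaction of two stable bodies for every value of $M$ allowed by their stability. The sum of the ladder diagrams reduces to one number per body, its polarisability. This term is the main disformal effect on the conservative dynamics of binary neutron stars, and it acts on circular orbits.

The stability condition restricts how large the effects can be. A solar central pressure of $2.3\times10^{16}$ Pa requires $M\gtrsim7$ keV. This excludes the range $M\lesssim4$ keV in which planetary effects were anticipated in \cite{BD}, as well as the eV scales at which the ladder was resummed for the planets \cite{DM19,BDMW}. For Mercury, (\ref{peri}) then gives $\Delta\theta_{\rm dis}\lesssim7\times10^{-10}\beta^2$. The conformal correction at fixed $k$ is $-16\pi\beta^2Gm_\odot/p\simeq-1.3\times10^{-6}\beta^2$, more than a thousand times larger. The time delay is the more sensitive test, since the disformal term in (\ref{gamma}) exceeds the conformal one for $M$ between $7$ and $20$ keV.

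For a neutron star of mass $1.3\,m_\odot$ and radius $12$ km, (\ref{Mbound}) requires $M\gtrsim120$ MeV. The scale $M\sim1$ MeV considered for mergers in \cite{BD} and for pulsar timing in \cite{BBD} thus lies where the stars assumed in those calculations are unstable. Collider bounds on $M$ are far stronger than any of these \cite{BB}. They are usually set aside in this context because $M$ may depend on the environment. That argument cannot be used to set aside (\ref{stable}), because the $M$ that enters the two body action is the one inside the bodies.

Our results concern the conservative dynamics of non-rotating bodies at order $\beta^2$. At order $\beta^4$ the scalar self-energy also shifts the conformal charges of the bodies, and these shifts are not covered by (\ref{ceiling}). We make no statement about the non-linear state that a body with $\epsilon>1$ might reach. Rotation, radiation from the induced dipoles, and the resonant excitation of scalar modes close to a merger, where $\eta_a$ is no longer very small, remain to be studied.

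\begin{thebibliography}{99}

\bibitem{Bek} J.~D.~Bekenstein, \emph{The relation between physical and gravitational geometry}, Phys.\ Rev.\ D {\bf 48} (1993) 3641.

\bibitem{DEF} T.~Damour and G.~Esposito-Far\`ese, \emph{Tensor-multi-scalar theories of gravitation}, Class.\ Quant.\ Grav.\ {\bf 9} (1992) 2093.

\bibitem{Cassini} B.~Bertotti, L.~Iess and P.~Tortora, \emph{A test of general relativity using radio links with the Cassini spacecraft}, Nature {\bf 425} (2003) 374.

\bibitem{BD} P.~Brax and A.-C.~Davis, \emph{Gravitational effects of disformal couplings}, arXiv:1809.09844.

\bibitem{BDK} P.~Brax, A.-C.~Davis and A.~Kuntz, \emph{Disformally coupled scalar fields and inspiralling trajectories}, arXiv:1903.03842.

\bibitem{BDMW} P.~Brax, A.-C.~Davis, S.~Melville and L.~K.~Wong, \emph{Spin precession as a new window into disformal scalar fields}, arXiv:2011.01213.

\bibitem{DM23} A.-C.~Davis and S.~Melville, \emph{Orbital precession and hidden symmetries in scalar-tensor theories}, arXiv:2307.06331.

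\bibitem{BBD} D.~Benisty, P.~Brax and A.-C.~Davis, \emph{Stringent pulsar timing bounds on light scalar couplings to matter}, arXiv:2212.03098.

\bibitem{Review} P.~Brax et al., \emph{Illuminating the dark universe in the multi-messenger era}, arXiv:2603.03446.

\bibitem{DM19} A.-C.~Davis and S.~Melville, \emph{Novel screening with two bodies: summing the ladder in disformal scalar-tensor theories}, arXiv:1910.08831.

\bibitem{DM21} A.-C.~Davis and S.~Melville, \emph{Scalar fields near compact objects: resummation versus UV completion}, arXiv:2107.00010.

\bibitem{ZKM} M.~Zumalac\'arregui, T.~S.~Koivisto and D.~F.~Mota, \emph{DBI Galileons in the Einstein frame: local gravity and cosmology}, arXiv:1210.8016.

\bibitem{MS} M.~Minamitsuji and H.~O.~Silva, \emph{Relativistic stars in scalar-tensor theories with disformal coupling}, Phys.\ Rev.\ D {\bf 93} (2016) 124041, arXiv:1604.07742.

\bibitem{Bou} H.~Boumaza, \emph{Axial and polar stability of neutron stars in scalar-tensor theories with disformal coupling}, arXiv:2303.16664.

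\bibitem{Bernard} L.~Bernard, \emph{Dipolar tidal effects in scalar-tensor theories}, arXiv:1906.10735.

\bibitem{CHS} G.~Creci, T.~Hinderer and J.~Steinhoff, \emph{Tidal properties of neutron stars in scalar-tensor theories of gravity}, arXiv:2308.11323.

\bibitem{LW} Z.~Liu and H.~Wang, \emph{Conservative tidal effects to third post-Minkowskian order in scalar-tensor theories}, arXiv:2611.30762.

\bibitem{Chandra} S.~Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press (1939), chapter III.

\bibitem{Milton} G.~W.~Milton, \emph{The Theory of Composites}, Cambridge University Press (2002).

\bibitem{KK} O.~Kenneth and I.~Klich, \emph{Opposites attract: a theorem about the Casimir force}, Phys.\ Rev.\ Lett.\ {\bf 97} (2006) 160401.

\bibitem{Nord} K.~Nordtvedt, \emph{Equivalence principle for massive bodies. II. Theory}, Phys.\ Rev.\ {\bf 169} (1968) 1017.

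\bibitem{BEF} J.-P.~Bruneton and G.~Esposito-Far\`ese, \emph{Field-theoretical formulations of MOND-like gravity}, arXiv:0705.4043.

\bibitem{BB} P.~Brax and C.~Burrage, \emph{Constraining disformally coupled scalar fields}, Phys.\ Rev.\ D {\bf 90} (2014) 104009, arXiv:1407.1861.

\end{thebibliography}

\end{document}
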